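\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\PO}{\mathsf{PO}}
\newcommand{\PTAS}{\mathsf{PTAS}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\bg}{\mathsf{BIG}}
\newcommand{\sm}{\mathsf{SMALL}}

\title{Indivisible Mixed Manna:\\ A Short Proof of the PTAS for MMS+PO Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a mixed manna, each indivisible item may have positive or negative value to each agent. Kulkarni, Mehta and Taki showed how to compute an allocation that is $(\alpha-\epsilon)$-maximin share fair ($\MMS$) and $\gamma$-Pareto optimal ($\PO$), where $\alpha$ is the best factor the instance admits. Their theorem assumes that $(i)$ there are constantly many agents, and $(ii)$ no agent's goods and chores nearly cancel in total value.

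We give a short, self-contained proof of this theorem, with the same assumptions, guarantees and running time bound. The proof consists of three elementary lemmas, and its only external tool is linear programming. The main change is to choose the items that are enumerated by their rank, without knowing the $\MMS$ values. One rounding procedure then computes both the $\MMS$ values and the final allocation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Dividing an estate or dissolving a firm means handing out burdens along with benefits, and the parties may disagree about which are which. Such a collection of items is called a \emph{mixed manna}. We consider $m$ indivisible items and $n$ agents with additive valuations. Fairness is measured by the \emph{maximin share} ($\MMS$) \cite{Budish}, the largest value an agent can give to the worst bundle when she cuts the items into $n$ bundles. Efficiency is measured by \emph{Pareto optimality} ($\PO$).

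Even when all items are goods, it may be impossible to give everyone her full share, although a constant fraction of it can always be given \cite{KPW}. For a mixed manna, Kulkarni, Mehta and Taki \cite{KMT} showed that no positive fraction can be promised. They therefore aimed at the best factor $\alpha$ for the instance at hand. Their main theorem is a $\PTAS$ that finds an $(\alpha-\epsilon)$-$\MMS$ and $\gamma$-$\PO$ allocation under two conditions: $(i)$ $n$ is a constant, and $(ii)$ each agent's totals for goods and for chores differ by at least a constant fraction of the smaller one.

Their proof, the only one we know of, has many parts. It first builds two approximation schemes for the $\MMS$ values, one for each sign. The scheme for non-negative values needs a structural lemma on partitions, a bag-filling routine and an external scheduling $\PTAS$. The main algorithm then enumerates the placements of the big items, solves a linear program (LP) for the small ones, cancels cycles in the support of the solution, rounds through envy-cycle elimination, and finally repairs the result to obtain $\gamma$-$\PO$.

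\medskip
\noindent\textbf{Question.} \emph{Can one simple rounding argument replace all these parts?}

\medskip
\noindent\textbf{Our Contribution.} We show that it can. Theorems~\ref{thm:main} and~\ref{thm:opt} give the main result of \cite{KMT} in both its forms, for a given $\alpha$ and for the best $\alpha$. The running time is $2^{O(n^3\log n/(\epsilon\gamma))}m^3$, which is within their bound $2^{O(n^3\log n/\min\{\epsilon^2,\gamma^2\})}m^3$. No lemma of \cite{KMT} and no earlier approximation scheme is used.

We keep the outline of their main algorithm: enumerate the big items, maximize welfare by an LP, let a well-off agent absorb the rounding error, and certify $\gamma$-$\PO$ by comparing welfare. The simplification comes from how we meet the two difficulties below.

\medskip
\noindent\textbf{Challenges.} An agent's $\MMS$ value is unknown, and it may be zero or arbitrarily close to zero. So it is not clear which items are small for her, and she may be unable to afford any extra chore.

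\emph{Finding the big items before the $\MMS$ values.} In \cite{KMT}, big items are defined through the $\MMS$ values, so these must be computed first by other means. We let each agent mark her items of large absolute value, and then a fixed number of her favorite remaining items. The latter exhibit a partition proving that every unmarked good is negligible next to her share (Lemma~\ref{lem:big}). Computing an $\MMS$ value, of either sign, now becomes a special case of the rounding lemma (Corollary~\ref{cor:values}). This replaces Section~4 and Appendix~C of \cite{KMT}.

\emph{Rounding in one step.} We show that the optimal fractional allocation already has an agent who can afford all the split items (Lemma~\ref{lem:optimum}). Hence the algorithm needs neither an envy graph nor a repair phase. The standard count of the nonzero coordinates of a vertex bounds the number of split items, so cycle cancelling is not needed either.

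\medskip
\noindent\textbf{Organization.} Section~\ref{sec:prelims} sets up the problem, and Section~\ref{sec:ptas} contains the entire proof. Appendix~\ref{sec:hard}, on which nothing else depends, derives the two accompanying hardness results of \cite{KMT} from one reduction. Appendix~\ref{sec:related} discusses related work and the sources of the techniques.

\section{Problem Definition and Notations}\label{sec:prelims}

Let $\N$ be a set of $n\ge2$ agents and $\M$ a set of $m$ items. Agent $i$ has a rational value $v_{ij}$, of either sign, for item $j$, and $v_i(S)=\sum_{j\in S}v_{ij}$. We write $c^+=\max\{c,0\}$, $v_i^+=\sum_j(v_{ij})^+$ and $v_i^-=\sum_j(-v_{ij})^+$. An \emph{allocation} $A=(A_1,\dots,A_n)$ is a partition of $\M$ into $n$ possibly empty bundles. Its \emph{welfare} is $w(A)=\sum_iv_i(A_i)$.

\medskip
\noindent\textbf{$\MMS$ values and allocations.} The $\MMS$ value of agent $i$ is
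\[
\mu_i=\max_A\ \min_{h\in\N}v_i(A_h).
\]
For $\alpha\in(0,1]$ let $T_\alpha(z)=\min\{\alpha z,\,z/\alpha\}$. An allocation $A$ is \emph{$\alpha$-$\MMS$} if $v_i(A_i)\ge T_\alpha(\mu_i)$ for all $i$. Every allocation counts as $0$-$\MMS$.

The quantity $T_\alpha(z)$ is at most $z$ and is non-decreasing in both $\alpha$ and $z$. Also $T_\alpha\circ T_\beta=T_{\alpha\beta}$, and
\begin{equation}\label{eq:loss}
T_\beta(z)-\eta|z|\ \ge\ T_{\beta-\eta}(z)\qquad\text{for }0<\eta<\beta\le1.
\end{equation}
Indeed, \eqref{eq:loss} is an equality for $z\ge0$, and for $z<0$ it says $1/\beta+\eta\le1/(\beta-\eta)$.

\medskip
\noindent\textbf{$\gamma$-Pareto optimality.} Let $D_\gamma(z)=\max\{(1+\gamma)z,\,z/(1+\gamma)\}$. An allocation $B$ \emph{$\gamma$-dominates} $A$ if $v_i(B_i)\ge D_\gamma(v_i(A_i))$ for all $i$, with strict inequality for some $i$. If no allocation does so, then $A$ is \emph{$\gamma$-$\PO$}.

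\begin{definition}[Approximate $\alpha$-$\MMS+\PO$ problem \cite{KMT}]\label{def:problem}
The input consists of $\alpha\in(0,1]$, accuracies $\epsilon,\gamma>0$, and an instance such that
\begin{enumerate}
\item[$(i)$] $n$ is a constant, and
\item[$(ii)$] $|v_i(\M)|\ge\tau\min\{v_i^+,v_i^-\}$ for all $i\in\N$, where $\tau>0$ is a constant.
\end{enumerate}
The task is to return an allocation that is $(\alpha-\epsilon)^+$-$\MMS$ and $\gamma$-$\PO$, or to report correctly that there is no $\alpha$-$\MMS$ allocation.
\end{definition}

Decreasing $\epsilon$ or $\gamma$ strengthens the guarantee, so we assume $\epsilon,\gamma\le1$. Constants in $O(\cdot)$ may depend on $\tau$. An LP with $O(d)$ variables and constraints and bit length $L$ can be solved, and an optimal vertex found, in $O(d^3L)$ arithmetic operations on $O(L)$-bit numbers \cite{Vaidya}. As in \cite{KMT}, the stated running times omit the polynomial dependence on bit length.

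\section{$\PTAS$ for $\alpha$-$\MMS+\PO$ with Non-identical Agents}\label{sec:ptas}

\noindent\textbf{Pre-processing.} Condition $(ii)$ gives
\begin{equation}\label{eq:mass}
\sum_{j\in\M}|v_{ij}|=|v_i(\M)|+2\min\{v_i^+,v_i^-\}\le(1+2/\tau)\,|v_i(\M)|.
\end{equation}
In particular, $v_i(\M)=0$ implies $v_i\equiv0$. Multiplying a valuation by a positive number changes neither the $\alpha$-$\MMS$ nor the $\gamma$-$\PO$ allocations, so we scale each nonzero valuation to have $|v_i(\M)|=n$. Call agent $i$ \emph{positive} if $v_i(\M)=n$. The worst bundle of a partition is worth at most the average, and so
\begin{equation}\label{eq:mu}
\mu_i\le1\text{ for all }i,\qquad\text{and if $i$ is not positive, then }v_i\equiv0\text{ or }\mu_i\le-1.
\end{equation}

\noindent\textbf{High-level Approach.} We pick a constant number of $\bg$ items and allow all other items to be divided. One can optimize exactly over the resulting relaxed allocations, and round the optimum at a small loss. Doing this for $n$ copies of an agent estimates her $\MMS$ value. Doing it for the actual agents, with welfare as the objective, gives the output. Until Section~\ref{sec:main}, $\eta\in(0,1/2]$ is an arbitrary accuracy parameter. We put $k=\lceil n/\eta\rceil$, so that $n/k\le\eta$.

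\subsection{$\bg$ and $\sm$ Items}

\begin{definition}\label{def:big}
Each agent $i$ first marks every item $j$ with $|v_{ij}|>1/k$. Among the items she has not yet marked, she then marks the $k(n-1)$ of highest value to her, or all of them if fewer remain. Ties are broken arbitrarily. The set of items marked by at least one agent is $\bg$, and $\sm=\M\setminus\bg$.
\end{definition}

\begin{lemma}\label{lem:big}
We have $|\bg|=O(n^3/\eta)$. For every agent $i$ and every $j\in\sm$,
\[
|v_{ij}|\le1/k\qquad\text{and}\qquad v_{ij}\le|\mu_i|/k.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mass}, each agent marks at most $kn(1+2/\tau)+k(n-1)$ items, which bounds $|\bg|$. The first inequality holds by definition. By \eqref{eq:mu}, the second needs proof only when $i$ is positive.

Since $i$ left $j$ unmarked, she marked exactly $k(n-1)$ items in her second step, each with value in $[v_{ij},1/k]$. Group them into $n-1$ bundles of $k$ items. Each bundle has value in $[kv_{ij},1]$. All the other items of $\M$ form an $n$th bundle, of value at least $n-(n-1)=1\ge kv_{ij}$. Hence $\mu_i\ge kv_{ij}$.
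\end{proof}

\subsection{LP Relaxation and Rounding}

A \emph{relaxed allocation} is a matrix $x\in[0,1]^{\N\times\M}$ with $\sum_ix_{ij}=1$ for every item $j$, and with $x_{ij}\in\{0,1\}$ whenever $j\in\bg$. Row $x_h$ is the bundle of agent $h$, and $v_i(x_h)=\sum_jv_{ij}x_{hj}$. Every allocation is a relaxed allocation. Welfare and $\alpha$-$\MMS$ are defined as before, with the same numbers $\mu_i$.

Once the $\bg$ items are placed, the remaining constraints on $x$ are linear. Thus, by solving $n^{|\bg|}$ LPs, each with $O(nm)$ variables and constraints, we can maximize either $\min_iv_i(x_i)$ or $w(x)$ over the relaxed allocations, subject to any given lower bounds on the values $v_i(x_i)$.

Call $x$ \emph{roundable} if no agent is positive, or if some agent $r$ has $v_r(x_r)\ge1$.

\begin{lemma}\label{lem:round}
Let $\eta<\beta\le1$. From a roundable $\beta$-$\MMS$ relaxed allocation $x$ we can compute, with one more LP, a $(\beta-\eta)$-$\MMS$ allocation $A$ such that
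\[
w(x)\le w(A)+4\eta\sum_{i\in\N}|v_i(A_i)|.
\]
\end{lemma}

\begin{proof}
Consider the relaxed allocations $y$ that agree with $x$ on $\bg$ and have $v_i(y_i)=v_i(x_i)$ for all $i$. In the variables $y_{ij}$ with $j\in\sm$, they form a nonempty polytope defined by non-negativity and $|\sm|+n$ equations. Replace $x$ by a vertex of this polytope, at which at most $|\sm|+n$ of these variables are nonzero. Every $\sm$ item accounts for at least one nonzero variable, and an item split between agents accounts for at least two. So at most $n$ items are split. We obtain $A$ by reassigning only these. By \eqref{eq:loss}, an agent who loses at most $\eta|\mu_i|$ retains the required value $T_{\beta-\eta}(\mu_i)$.

\emph{Case 1: no agent is positive.} Give each split item to an agent who values it most. Welfare does not decrease. An agent with $v_i\equiv0$ loses nothing. By Lemma~\ref{lem:big} and \eqref{eq:mu}, any other agent loses at most $n/k\le\eta\le\eta|\mu_i|$.

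\emph{Case 2: some agent $r$ has $v_r(x_r)\ge1$.} Give all split items to $r$. An agent $i\ne r$ only gives up shares, so by the second inequality of Lemma~\ref{lem:big} she loses at most $n|\mu_i|/k\le\eta|\mu_i|$. Agent $r$ loses at most $n/k\le\eta$. As $\mu_r\le1$, she is left with
\[
v_r(A_r)\ge1-\eta\ge\beta-\eta\ge T_{\beta-\eta}(\mu_r).
\]
Reassigning one split item lowers welfare by at most $2/k$. Since $v_r(A_r)\ge1/2$, we get $w(x)-w(A)\le2\eta\le4\eta\,v_r(A_r)$.
\end{proof}

For identical agents, this lemma already gives a $\PTAS$ for the $\MMS$ value.

\begin{corollary}\label{cor:values}
For each agent $i$, we can compute a number $\tilde\mu_i$ with $T_{1-\eta}(\mu_i)\le\tilde\mu_i\le\mu_i$ by solving $n^{O(n^3/\eta)}$ LPs.
\end{corollary}

\begin{proof}
Take the instance in which all $n$ agents have valuation $v_i$, with its own set $\bg$. Find a relaxed allocation $x$ maximizing $\min_hv_i(x_h)$. It is $1$-$\MMS$, because every allocation is a candidate. It is roundable, because if $i$ is positive then the $n$ bundle values sum to $n$. Round it to $A$ by Lemma~\ref{lem:round}, and set $\tilde\mu_i=\min_hv_i(A_h)$.
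\end{proof}

For non-identical agents, roundability follows from maximizing welfare.

\begin{lemma}\label{lem:optimum}
Let $t_i\le\mu_i$ for all $i$. If $x$ has maximum welfare among the relaxed allocations with $v_i(x_i)\ge t_i$ for all $i$, then $x$ is roundable.
\end{lemma}

\begin{proof}
Suppose that positive agents exist and that $v_h(x_h)<1$ for all $h\in\N$. Each positive agent $i$ values the $n$ bundles at $n$ in total, so there is an agent $f(i)$ with $v_i(x_{f(i)})\ge1$.

If some $h=f(i)$ is not positive, add her whole bundle to that of $i$. Agent $i$ gains, agent $h$ has value $0\ge\mu_h\ge t_h$, and welfare rises by $v_i(x_h)-v_h(x_h)>0$. Otherwise $f$ maps the set of positive agents into itself, and so has a cycle. Give each agent $i$ on the cycle the bundle $x_{f(i)}$ in place of her own. Each of them strictly gains, and nobody else is affected.

Both changes move whole bundles, so the result is a relaxed allocation. It meets all the bounds $t_i$ and has higher welfare than $x$, a contradiction.
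\end{proof}

\subsection{$\PTAS$ for $\alpha$-$\MMS+\PO$}\label{sec:main}

Algorithm~\ref{alg:main} estimates the shares, maximizes welfare subject to them, and rounds.

\begin{algorithm}[ht]
\caption{Approximate $\alpha$-$\MMS+\PO$ allocation of a mixed manna}\label{alg:main}
\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{A pre-processed instance, and $\alpha,\epsilon,\gamma\in(0,1]$}
\Output{An $(\alpha-\epsilon)^+$-$\MMS$ and $\gamma$-$\PO$ allocation, or ``no $\alpha$-$\MMS$ allocation''}
\lIf{$\alpha\le\epsilon$}{\Return an allocation giving each item to an agent who values it most}
Set $\eta\gets\epsilon\gamma/8$, and form $\bg$ as in Definition~\ref{def:big}\;
For each $i$, compute $\tilde\mu_i$ by Corollary~\ref{cor:values}, and set $t_i\gets T_\alpha(\tilde\mu_i)$\;
Find a relaxed allocation $x$ of maximum welfare subject to $v_i(x_i)\ge t_i$ for all $i$\;
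\lIf{there is none}{\Return ``no $\alpha$-$\MMS$ allocation''}
\Return the allocation $A$ obtained from $x$ by Lemma~\ref{lem:round}\;
\end{algorithm}

\begin{theorem}\label{thm:main}
Under conditions $(i)$ and $(ii)$, Algorithm~\ref{alg:main} returns an allocation that is $(\alpha-\epsilon)^+$-$\MMS$ and $\gamma$-$\PO$, or correctly reports that there is no $\alpha$-$\MMS$ allocation. Its running time is $2^{O(n^3\log n/(\epsilon\gamma))}m^3$.
\end{theorem}

\begin{proof}
If $\alpha\le\epsilon$, there is no fairness requirement, and the output is $\gamma$-$\PO$ because it maximizes welfare. So let $\alpha>\epsilon$. Corollary~\ref{cor:values} and $\alpha(1-\eta)\ge\alpha-\eta$ give
\begin{equation}\label{eq:targets}
T_{\alpha-\eta}(\mu_i)\le t_i\le T_\alpha(\mu_i)\le\mu_i.
\end{equation}
Thus every $\alpha$-$\MMS$ allocation meets the bounds $t_i$, and a negative report is correct. Assume from now on that $x$ is found.

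\emph{Fairness.} By \eqref{eq:targets} and Lemma~\ref{lem:optimum}, $x$ is $(\alpha-\eta)$-$\MMS$ and roundable. By Lemma~\ref{lem:round}, $A$ is $(\alpha-2\eta)$-$\MMS$, and hence $(\alpha-\epsilon)$-$\MMS$.

\emph{Efficiency.} Suppose that $B$ $\gamma$-dominates $A$. Since $\alpha-2\eta\ge\alpha(1-\gamma/4)\ge\alpha/(1+\gamma)$ and $D_\gamma$ is increasing, every agent $i$ has
\[
v_i(B_i)\ge D_\gamma\bigl(T_{\alpha/(1+\gamma)}(\mu_i)\bigr)=T_\alpha(\mu_i)\ge t_i.
\]
So $w(B)\le w(x)$ by the choice of $x$. On the other hand, $D_\gamma(z)\ge z+\frac{\gamma}{1+\gamma}|z|\ge z+4\eta|z|$ for every real $z$. Summing the domination inequalities, one of which is strict, and applying Lemma~\ref{lem:round}, we reach the contradiction
\[
w(B)>w(A)+4\eta\sum_{i\in\N}|v_i(A_i)|\ge w(x).
\]

\emph{Running time.} The work is dominated by $n^{O(n^3/\eta)}$ LPs, each of cost $O((nm)^3)$.
\end{proof}

\subsection{$\PTAS$ for $\OPT$-$\alpha$-$\MMS+\PO$}

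Let $\alpha^*$ be the largest $\alpha\in[0,1]$ for which an $\alpha$-$\MMS$ allocation exists. The maximum is attained because there are finitely many allocations.

\begin{theorem}\label{thm:opt}
Under conditions $(i)$ and $(ii)$, an allocation that is $(\alpha^*-\epsilon)^+$-$\MMS$ and $\gamma$-$\PO$ can be computed in time $2^{O(n^3\log n/(\epsilon\gamma))}m^3$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:main} with accuracies $\epsilon/2$ and $\gamma$ for $\alpha=1,\,1-\epsilon/2,\,1-\epsilon,\dots$, and stop at the first run that returns an allocation. This happens at the latest when $\alpha\in(0,\epsilon/2]$, so there are at most $\lceil2/\epsilon\rceil$ runs. In the last run, either $\alpha=1$ or the preceding run has shown that $\alpha^*<\alpha+\epsilon/2$. In both cases $\alpha-\epsilon/2\ge\alpha^*-\epsilon$, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

\appendix

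\section{Hardness of Approximation}\label{sec:hard}

The $\PTAS$ of \cite{KMT} is accompanied by the statement that neither condition can be dropped. We include a proof, based on their gadget. In part (b) the number of agents grows with the magnitude of the input numbers, so we start from a strongly $\NP$-hard problem.

\begin{theorem}
For every $\alpha\in(0,1]$, it is $\NP$-hard to find an $\alpha$-$\MMS$ allocation for identical agents with $v(\M)>0$, in each of two settings: (a) $n=2$; (b) $n$ is part of the input, and condition $(ii)$ holds for an arbitrary fixed $\tau>0$.
\end{theorem}

\begin{proof}
Given positive integers $q,b$ and $e_1,\dots,e_s$ with $\sum_je_j=qb$, ask whether the $e_j$ can be divided into $q$ parts of sum $b$. This is $\NP$-hard for $q=2$, and for general $q$ it is $\NP$-hard even with numbers written in unary \cite{GJ}.

Let $\delta=1/(q+s+1)$. Create $s$ \emph{main} goods of values $e_1,\dots,e_s$, then $q$ chores of value $\delta-b$, and $p$ \emph{padding} goods of value $\delta$. There are $n=q+p$ identical agents, and $v(\M)=n\delta>0$. For (a), take $q=2$ and $p=0$. For (b), take the unary problem and $p=\lceil\tau qb/\delta\rceil$. This instance has polynomial size and satisfies $v(\M)\ge\tau qb\ge\tau v^-$.

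If the division exists, add one chore to each part and make each padding good a bundle by itself. All bundles have value $\delta$. So the $\MMS$ value is positive, and so is every bundle of an $\alpha$-$\MMS$ allocation.

Conversely, take an allocation whose bundles all have positive value. At least $p$ bundles have no chore, and all but at most $s$ of these contain a padding good. Thus at most $s$ padding goods share a bundle with a chore. A bundle with $c\ge1$ chores and main goods of total value $z$ therefore satisfies $0<z-cb+(q+s)\delta<z-cb+1$, and integrality gives $z\ge cb$. Summing over these bundles shows that they contain all main goods, and that $z=cb$ in each. Every other bundle then needs a padding good, so there are at most $p$ of them. Hence the $q$ chores lie in $q$ different bundles, whose main goods give the division.

The division thus exists if and only if all bundles of the computed allocation have positive value.
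\end{proof}

\section{Detailed Related Work}\label{sec:related}

\noindent\textbf{$\MMS$ for goods or chores.} Woeginger \cite{Woeginger} gave a $\PTAS$ for the $\MMS$ value with goods. For a fixed number of agents, Aziz, Rauchecker, Schryen and Walsh \cite{ARSW} approximate the best $\MMS$ factor for goods alone and for chores alone, by reductions to scheduling. Nguyen and Rothe \cite{NR} approximate the trade-off between max-min fairness and welfare for goods with few types of agents or items. Gupta and Seetharaman \cite{GS} show that deciding whether an exact $\MMS$ allocation exists is $\Delta_2^P$-complete already for goods and five agents, so some slack in Definition~\ref{def:problem} is needed.

\medskip
\noindent\textbf{$\MMS$ for mixed manna.} The closest work is \cite{KMT}, to which the theorems proved here are due. A second paper by the same authors \cite{KMTb} approximates the $\MMS$ value when its magnitude is at least a constant fraction of the total value of the goods or of the chores. Corollary~\ref{cor:values} must also handle shares that are arbitrarily small. Hsu \cite{Hsu} studies exact $\MMS$ allocations of a mixed manna with few items, and \cite{LLSW} surveys the area.

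\medskip
\noindent\textbf{Sources of the techniques.} Enumerating the placements of a fixed number of top-ranked items goes back to Graham \cite{Graham}. The observation that many moderate goods force a large share is used in \cite{KMT} to count big items after the shares have been estimated. Lemma~\ref{lem:big} turns it around so that no estimate is needed. Counting the nonzero coordinates of a vertex is standard in scheduling \cite{Potts,LST}. Passing bundles around a cycle is classical \cite{Varian,LMMS}. Both exchanges in Lemma~\ref{lem:optimum} appear in the repair phase of \cite{KMT}, where they are performed on the rounded allocation. Here they occur only in the analysis of the fractional optimum.

\end{document}
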